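\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Om}{\Omega}
\newcommand{\lm}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\e}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}

\title{\Large\textbf{Periodic solutions of forced Kirchhoff equations\\ for every frequency and every amplitude}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the undamped Kirchhoff equation on a bounded domain or a torus of any dimension, driven by a time-periodic force that is sufficiently regular in space (and has zero mean, on the torus).

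We prove that it has infinitely many finite-energy solutions with the period of the force, whatever that period and the size of the force may be. The solutions are continuous in the energy space and satisfy the energy inequality, with equality if the force is even in time. The proof combines convex integration with the spectral theory of Hill's equation. No parameter is excluded, because the small divisors are controlled by perturbing the tension.
\end{abstract}

\section{Introduction}

This paper concerns $T$-periodic solutions of
\begin{equation}\label{K}
u_{tt}-\Big(1+\int_\Om|\nabla u|^2\,dx\Big)\Delta u=g(x,t),\qquad x\in\Om,\ t\in\R,
\end{equation}
where the force $g$ has period $T$ in time. Either $\Om\subset\R^d$ is a bounded open set and
\begin{equation}\label{Dir}
u=0\quad\text{on }\partial\Om,
\end{equation}
or $\Om=(0,2\pi)^d$ and
\begin{equation}\label{Per}
u(x+2\pi m,t)=u(x,t)\quad\forall m\in\Z^d.
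\end{equation}
The equation is quasi-linear and contains no damping. Its energy is
\[
H(t)=\tfrac12\|u_t\|^2+\tfrac12\|\nabla u\|^2+\tfrac14\|\nabla u\|^4,
\]
where $\|\cdot\|$ and $(\cdot,\cdot)$ denote the norm and scalar product of $L^2(\Om)$.

The model goes back to Kirchhoff \cite{Ki}, and the study of its Cauchy problem to Bernstein \cite{Be}. Local well-posedness is known with half a derivative more than the energy provides \cite{AP}. For recent work on variants with other nonlinearities, see \cite{CKV} (global solutions in the energy space) and \cite{GG} (blow-up under a regular force).

Forced periodic solutions were constructed by Baldi \cite{Ba}, in any dimension, by a Nash--Moser scheme. They are classical and locally unique. The force must be small, and its frequency and amplitude must lie in a Cantor set. Quasi-periodic solutions were then obtained by Montalto \cite{Mo} for $d=1$, by Corsi and Montalto \cite{CM} on tori of any dimension, and by KAM methods in \cite{CGZ} and the papers quoted there. All these theorems require a small force and exclude resonant parameters.

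They leave open the basic question: \emph{does every periodic force have a periodic response?} For superquadratic systems with finitely many degrees of freedom the answer is yes, by Bahri and Berestycki \cite{BB} and Long \cite{Lo}. It is also yes for semilinear strings with a power nonlinearity, when the period is a rational multiple of the length \cite{Ta}. These variational proofs rest on compactness properties that \eqref{K} lacks. We know of no existence result for \eqref{K} with a large force involving infinitely many modes.

\medskip

We answer the question affirmatively in the energy space. For every domain, every period and every force with enough regularity in $x$, problem \eqref{K}\eqref{Dir} has infinitely many $T$-periodic solutions of finite energy, and they satisfy the energy inequality (Theorem \ref{thm:dir}). On the torus the only obstruction is the mean of $g$ (Theorem \ref{thm:per}). No assumption is made on multiplicities or spacings of the eigenvalues of the Laplacian. The solutions are weak ones: we do not prove that they are classical.

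\medskip

The starting point, as in \cite{Ba}, is that the linear equation
\begin{equation}\label{lin}
u_{tt}-a(t)\Delta u=g
\end{equation}
splits into Hill equations. It has a periodic solution if the eigenvalues of $-\Delta$ keep away from the periodic eigenvalues associated with $a$. We need a tension $a$ for which $a=1+\|\nabla u\|^2$. We begin with a nearly constant $a$ that exceeds the right-hand side, and close the gap in infinitely many steps. Each step adds to $a$ a fast oscillation that brings one high eigenvalue of $-\Delta$ almost to resonance. A tiny Fourier coefficient of $g$ then sustains a wave of prescribed, slowly varying amplitude.

The main difficulty is to move all the other modes away from resonance while the chosen one, possibly part of a cluster, is held in place. We do this with a two-parameter family of tensions built from the classical third-order equation for squares of solutions of Hill's equation \cite{MW}. A second difficulty is to control the energy. For this we track a second error, which each wave reduces through its quadratic self-interaction.

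Closing a gap by successive oscillations is the idea of Nash \cite{Na}. The use of subsolutions and of a target energy follows De Lellis and Sz\'ekelyhidi \cite{DS1,DS2}. Convex integration has been applied to prove non-uniqueness for other wave equations in \cite{MQ,QZ}. Choosing an oscillating solution first and reading off the coefficient afterwards is a device of Colombini, De Giorgi and Spagnolo \cite{CDS}.

\section{Functional setting and main results}

Fix $T>0$ and let $\T=\R/T\Z$. Integrals without limits are over $\T$.

\subsection{Case of Dirichlet boundary conditions}

Let $\ph_j$, $j\ge1$, be a real orthonormal basis of Dirichlet eigenfunctions, with $-\Delta\ph_j=\lm_j^2\ph_j$ and $0<\lm_1\le\lm_2\le\dots$ Comparison with a cube containing $\Om$ gives
\begin{equation}\label{Weyl}
\lm_j\ge c\,j^{1/d},\qquad\text{hence}\quad\sum_j\lm_j^{-d-1}<\infty .
\end{equation}
Put $s=2(d+6)^2$. The forces $g=\sum_jg_j(t)\ph_j(x)$ are taken in the space $Y$ defined by
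\[
\|g\|_Y^2:=\sum_j\lm_j^{2s}\|g_j\|_{L^2(\T)}^2<\infty ,
\]
and $\cF:=\{j:g_j\ne0\}$ is the set of forced modes. The solutions are sought in
\[
X:=C(\T;H^1_0(\Om))\cap C^1(\T;L^2(\Om)),\qquad
\|u\|_X^2:=\max_t\big(\|\nabla u\|^2+\|u_t\|^2\big).
\]
A \emph{solution} is a function $u\in X$ satisfying \eqref{K} in $L^2(\T;H^{-1}(\Om))$. It satisfies the \emph{energy inequality} if
\[
H(t_2)\le H(t_1)+\int_{t_1}^{t_2}(g,u_t)\,dt\qquad\forall\,t_1<t_2 .
\]

\begin{theorem}\label{thm:dir}
\emph{(Dirichlet boundary conditions).}
For every bounded open set $\Om$, every $T>0$ and every $g\in Y$, problem \eqref{K}\eqref{Dir} has infinitely many $T$-periodic solutions satisfying the energy inequality. More precisely, there is $C_*=C_*(\Om,T)$ for which the following holds.

\emph{(i)} Let $\cF$ be infinite. For every $D_0>0$ and every
\begin{equation}\label{level}
E\ge C_*\big(\|g\|_Y^{1/3}+\|g\|_Y^2\big)
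\end{equation}
there are a solution $u\in X$ and a constant $D\in[0,D_0]$ such that
\begin{equation}\label{balance}
H(t)=E+\int_0^t(g,u_t)\,dt'-Dt\qquad\forall t\in\R .
\end{equation}
If $g$ is even in $t$, one can take $u$ even and $D=0$.

\emph{(ii)} If $\cF$ is finite, there are infinitely many solutions with finitely many modes. They satisfy \eqref{balance} with $E=H(0)$ and $D=0$.
\end{theorem}

Part (ii) is a direct consequence of \cite{BB,Lo}. The new statement is (i).

\begin{remark}
(Small forces). Since $DT=\int(g,u_t)\,dt$, \eqref{level} and \eqref{balance} give $\max H\le CE$. Apply (i) to the force $\e g$, with equality in \eqref{level}. For \emph{every} period and all small $\e$ one gets a solution with $\|u\|_X\le C\e^{1/6}$, even if the linear wave equation has no periodic solution.
\end{remark}

\begin{remark}
(Limits of the result). The solutions in (i) are not shown to lie in the uniqueness class of \cite{AP}. When $g$ is not even, the dissipation rate $D$ can be made arbitrarily small, but we do not prove that it can be made zero. The exponent $s$ has not been optimised.
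\end{remark}

\begin{remark}\label{rem:abstract}
The proof uses nothing about the Laplacian except \eqref{Weyl}. It therefore covers vector-valued displacements, and functions of zero mean on a compact connected manifold.
\end{remark}

\subsection{Case of periodic boundary conditions}

Define $X$ and $Y$ for functions of zero spatial mean, using the nonconstant real eigenfunctions of the torus.

\begin{theorem}\label{thm:per}
\emph{(Periodic boundary conditions).}
Let $T>0$ and $g=g_0(t)+\bar g$, with $g_0\in L^2(\T)$ and $\bar g\in Y$. Problem \eqref{K}\eqref{Per} has a solution $u=u_0(t)+\bar u$, with $u_0\in C^1(\T)$ and $\bar u\in X$, if and only if $\int g_0\,dt=0$. In that case it has infinitely many solutions with $\int u_0\,dt=0$ satisfying the energy inequality, and statements \emph{(i), (ii)} hold for $\bar g$ and $\bar u$.
\end{theorem}

\subsection{Outline of the proof}

Section \ref{sec:it} defines subsolutions and derives the induction step from Lemma \ref{lem:wave}, which adds one wave. Section \ref{sec:first} provides a first subsolution, and Section \ref{sec:sol} passes to the limit. Lemma \ref{lem:wave} is proved in Sections \ref{sec:res} and \ref{sec:inv}: the former builds an exactly resonant tension, and the latter deals with the small divisors. The theorems are proved in Section \ref{sec:proof}. The profile of the waves is constructed in the Appendix.

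In Sections \ref{sec:it}--\ref{sec:inv} the set $\cF$ is infinite.

\section{The iteration scheme}\label{sec:it}

For a positive $a\in C^\infty(\T)$, let $0=\mu_0(a)<\mu_1(a)\le\mu_2(a)\le\dots$ be the eigenvalues of
\[
\phi''+\mu a\phi=0\quad\text{on }\T .
\]
They are the min-max values of $\int\phi'^2/\int a\phi^2$. In particular,
\begin{equation}\label{minmax}
\mu_l(1)=(2\pi/T)^2\lceil l/2\rceil^2,\qquad
a\le c\,\tilde a\ \Longrightarrow\ \mu_l(\tilde a)\le c\,\mu_l(a).
\end{equation}
Along a segment $a+\tau b$ of positive coefficients, each $\mu_l$, $l\ge1$, is continuous and piecewise analytic in $\tau$ \cite[Ch.\,VII]{Ka}. On each piece
\begin{equation}\label{FH}
\partial_\tau\log\mu_l=-\int b\,\phi^2\Big/\int(a+\tau b)\phi^2
\end{equation}
for some eigenfunction $\phi$ of $\mu_l$.

Let $\delta_j(a):=\min_l|\lm_j^2-\mu_l(a)|$. If $\delta_j(a)>0$, the equation $u_j''+\lm_j^2au_j=g_j$ has a unique periodic solution. The spectral theorem in $L^2(a\,dt)$ and the equation give
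\begin{equation}\label{res}
\|u_j\|_{L^2}\le\frac{\|g_j\|_{L^2}}{\delta_j(a)\min a},\qquad
\|u_j\|_{H^2}\le C\Big(1+\frac{\lm_j^2}{\delta_j(a)}\Big)\|g_j\|_{L^2},
\end{equation}
where $C$ depends on $a$ only through $\min a$ and $\max a$. We call $a$ \emph{admissible} if, for some $\gamma>0$,
\begin{equation}\label{adm}
\delta_j(a)\ge\gamma\lm_j^{-d}\qquad\forall j\in\cF .
\end{equation}
Then $u[a]:=\sum_{j\in\cF}u_j\ph_j$ belongs to $X$ and solves \eqref{lin}.

Fix $E>0$. With an admissible $a$ and $u=u[a]$ we associate
\[
q=\|\nabla u\|^2,\quad K=\|u_t\|^2,\quad
D(a)=\frac1T\int(g,u_t)\,dt,\quad
h=E+\int_0^t(g,u_t)\,dt'-D(a)t,
\]
and two errors, both continuous and periodic:
\begin{equation}\label{errors}
e:=a-1-q,\qquad S:=2h-K+aq-\Psi(a),\qquad\Psi(a):=\tfrac12(3a+1)(a-1).
\end{equation}
If $e=0$, then $u$ solves \eqref{K} and $S=2(h-H)$. So our aim is to make both errors vanish. The waves we add have the following profile.

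\begin{lemma}\label{lem:profile}
\emph{(The profile).}
There are $\rho_0\in(0,1)$ and smooth functions $\nu(\beta,\rho)>0$, $U(\vt;\beta,\rho)$, $B(\vt;\beta,\rho)$, defined for $\beta\in[0,1]$ and $\rho\in[0,\rho_0]$, with the following properties. The functions $U,B$ are even and $2\pi$-periodic in $\vt$, and $B$ has zero mean. The zeros of $U$ are simple and form the set $\frac\pi2+\pi\Z$. Moreover
\begin{equation}\label{prof}
\nu^2U_{\vt\vt}+(1+B)U=0,\qquad|B|\le\tfrac34\rho,\qquad
\tfrac14\rho\le\rho U^2-B\le\tfrac34\rho ,
\end{equation}
and $\Sigma:=\rho\nu^2U_\vt^2-\rho(1+B)U^2+(2+\beta)B+\tfrac32B^2$ satisfies
\begin{equation}\label{Sigma}
\rho^2/13\le\Sigma\le\rho^2/5 .
\end{equation}
\end{lemma}

The proof is in the Appendix.

\begin{lemma}\label{lem:wave}
\emph{(Adding one wave).}
Let $a$ be admissible, and let $\beta,\rho\in C^\infty(\T)$ with $0\le\beta\le1$ and $0<\rho\le\rho_0$. For $\lm$ in an unbounded set there exist an admissible $\tilde a$, real functions $\vt(t)$, $v(t)$, and a linear combination $\Phi$ of the $\ph_j$ with $\lm-1\le\lm_j\le\lm$, normalised by $\|\Phi\|=1$, such that as $\lm\to\infty$
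\begin{gather}
\tilde a=a(1+B)+o(1),\quad v=\sqrt{a\rho}\,U+o(1),\quad
\lm^{-1}v'=a\sqrt\rho\,\nu U_\vt+o(1),\label{wave1}\\
u[\tilde a]=u[a]+\lm^{-1}v\,\Phi+o(1)\quad\text{in }X.\label{wave2}
\end{gather}
In \eqref{wave1} the profile is evaluated at $(\vt(t);\beta(t),\rho(t))$, and the errors are uniform in $t$. If $g,a,\beta,\rho$ are even, so is $\tilde a$.
\end{lemma}

The proof is in Sections \ref{sec:res} and \ref{sec:inv}.

Put $\kappa:=\min\{1/500,\rho_0/31\}$. We call an admissible $a$ a \emph{subsolution} if
\[
e>0\quad\text{and}\quad0<\sigma:=S/e^2<\kappa\qquad\text{on }\T .
\]

\begin{lemma}\label{lem:step}
\emph{(Induction step).}
Let $a$ be a subsolution and let $\e,N>0$. There is a subsolution $\tilde a$ such that $|D(\tilde a)-D(a)|<\e$ and, pointwise on $\T$,
\begin{equation}\label{step1}
\tilde e<(1-6\sigma)e,\qquad\tilde\sigma>\sigma(1-250\sigma),\qquad
|\tilde a-a|\le5(e-\tilde e).
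\end{equation}
Moreover $\|u[\tilde a]-u[a]-w\|_X<\e$, where $w$ involves finitely many $\ph_j$, all with $j>N$, and
\begin{equation}\label{step2}
\|\nabla w\|^2+\|w_t\|^2\le C_0\,a\,(e-\tilde e)
\end{equation}
with an absolute constant $C_0$. If $g$ and $a$ are even, so is $\tilde a$.
\end{lemma}

\begin{proof}
Note that $0<e/a<1$. Choose a smooth $\rho$ such that $\tau:=a\rho/e$ satisfies $30\sigma<\tau<31\sigma$. Then $0<\rho<\rho_0$. Choose a smooth $\beta$ with values in $[0,1]$, uniformly close to $e/a$. In the even case take $\beta$ and $\rho$ even. Apply Lemma \ref{lem:wave} and let $w=\lm^{-1}v\Phi$.

The projections of $u[a]$ and $g$ on the modes $\lm_j\ge\lm-1$ tend to zero, in $X$ and in $L^2(\Om\times\T)$ respectively. Also $\|\nabla\Phi\|/\lm\to1$. Hence, uniformly in $t$,
\[
\tilde q=q+v^2+o(1),\quad\tilde K=K+\lm^{-2}v'^2+o(1),\quad\tilde h=h+o(1),
\]
and $D(\tilde a)\to D(a)$. Insert \eqref{wave1} in \eqref{errors}, using $\Psi'(a)-q=2a+e$ and $\Psi''=3$. This gives
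\[
e-\tilde e=a(\rho U^2-B)+o(1),\qquad
S-\tilde S=a^2\Sigma+a(e-a\beta)B+o(1).
\]
The function $a\rho=\tau e$ has a positive minimum. So, if $\beta$ is close enough to $e/a$ and then $\lm$ is large, \eqref{prof} and \eqref{Sigma} yield
\[
\tfrac15\tau e<e-\tilde e<\tau e,\qquad
\tfrac1{14}\tau^2e^2<S-\tilde S<\tfrac14\tau^2e^2,\qquad
|\tilde a-a|<\tau e .
\]
In particular $\tilde e>0$, and the first and third inequalities in \eqref{step1} hold. Since $\tau^2/14>2\sigma\tau$ and $\tau^2/4<250\sigma^2$,
\[
0<\sigma(1-250\sigma)<\tilde\sigma<\frac{\sigma(1-2\tau)}{(1-\tau)^2}\le\sigma<\kappa .
\]
Finally, the left-hand side of \eqref{step2} equals $a\rho U^2+a^2\rho\nu^2U_\vt^2+o(1)$. This is at most $Ca\,\tau e$, because $a>1$.
\end{proof}

\section{The first subsolution}\label{sec:first}

\begin{lemma}\label{lem:first}
\emph{(Nearly constant subsolutions).}
Assume \eqref{level}, with $C_*$ large. For every $b\in C^\infty(\T)$ with sufficiently small $C^1$ norm there is a set $G(b)\subset\R$ of positive measure such that $\alpha+b$ is a subsolution for all $\alpha\in G(b)$, and
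\[
|D(\alpha+b)|\le C(E)\|b'\|_\infty .
\]
The set $G(b)$ does not change when $b$ is translated in time.
\end{lemma}

\begin{proof}
Here $C,c_1,c_2$ depend only on $\Om$ and $T$. Define $r>0$ and $A=1+r$ by $\Psi(A)=2E$, that is, $E=r+\frac34r^2$. Consider the interval
\[
I:=\{\alpha\in(1,A):\ \kappa r^2/8<2E-\Psi(\alpha)<\kappa r^2/4\}.
\]
Since $\Psi'(\alpha)=3\alpha-1$, we have $|I|\ge\kappa r^2/(24A)$, and $\alpha-1\ge0.9\,r$ on $I$. For $\alpha\in I$ and $\|b\|_{C^1}\le1/4$, the function $a=\alpha+b$ lies between $A/2$ and $2A$.

Let $\gamma=c_1r^2A^{-5/2}\le c_1$, with $c_1$ small, and let $G(b)$ be the set of $\alpha\in I$ for which \eqref{adm} holds. It depends on $b$ only through the spectra of $\alpha+b$, which translations preserve. By \eqref{FH}, $\partial_\alpha\log\mu_l\le-1/(2A)$ for $l\ge1$. So the set where $|\mu_l-\lm_j^2|<\gamma\lm_j^{-d}$ has length at most $CA\gamma\lm_j^{-d-2}$. By \eqref{minmax} it is empty unless $1\le l\le CA^{1/2}\lm_j$. Summing with \eqref{Weyl},
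\[
|I\setminus G(b)|\le CA^{3/2}\gamma\le|I|/2 .
\]

Let $\alpha\in G(b)$ and $N_j:=u_j'^2+\lm_j^2au_j^2$. Then
\begin{equation}\label{Nj}
N_j'=2g_ju_j'+\lm_j^2a'u_j^2,\qquad
\int N_j=2\lm_j^2\int au_j^2-\int g_ju_j .
\end{equation}
The first identity gives $|N_j'|\le g_j^2+2N_j$, hence $\max N_j\le C\int N_j+\int g_j^2$. The second identity and \eqref{res} then give
\[
M:=\max(K+aq)\le C\big(1+A^{-1}\gamma^{-2}\big)\|g\|_Y^2\le CA^4r^{-4}\|g\|_Y^2 .
\]
Given $c_2>0$, we have $M\le c_2r^2$ as soon as $r\ge C(\|g\|_Y^{1/3}+\|g\|_Y)$. This follows from \eqref{level} when $C_*$ is large.

By \eqref{Nj},
\[
2\int_0^t(g,u_t)\,dt'=\big[K+aq\big]_0^t-\int_0^tb'q\,dt' .
\]
Thus $|D(a)|\le M\|b'\|_\infty$ and $|h-E|\le CM$. Also $q\le2M/A\le2c_2r$. Fix $c_2$ small, and then take $b$ small. From \eqref{errors} we get $e\ge0.8\,r$ and $\kappa r^2/16<S<\kappa r^2/2$. So $a$ is a subsolution.
\end{proof}

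\begin{lemma}\label{lem:sign}
\emph{(Sign of the dissipation).}
Assume \eqref{level} and let $D_0>0$. Either there is a subsolution $a$ with $0<D(a)<D_0/2$, or $D(a)=0$ for every admissible $a$.
\end{lemma}

\begin{proof}
Consider only functions $b$ so small that Lemma \ref{lem:first} applies and gives $|D|<D_0/2$.

Suppose first that $D(a)\ne0$ for some $a=\alpha+b$ with $\alpha\in G(b)$. All translates $a^\tau=a(\cdot+\tau)$ are subsolutions. Let $u_j^\tau$ be the components of $u[a^\tau]$. Differentiating their equation in $\tau$ and using \eqref{Nj},
\[
\partial_\tau\int g_ju_j^\tau=-\lm_j^2\int(a^\tau)'(u_j^\tau)^2=2\int g_j\,\partial_tu_j^\tau .
\]
So each term of the series defining $D(a^\tau)$ has zero mean in $\tau$. The series converges uniformly. Hence $D(a^\tau)$ is continuous, has zero mean and is not identically zero. It is therefore positive for some $\tau$.

Suppose now that $D(\alpha+b)=0$ for all small $b$ and all $\alpha\in G(b)$. For a complex coefficient $a$ with $\operatorname{Im}a>0$, the operator $L_j(a)=\partial_t^2+\lm_j^2a$ is invertible, and on $L^2(\T)$
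\[
\|L_j(a)^{-1}\|\le(\lm_j^2\min\operatorname{Im}a)^{-1}.
\]
Thus $D(a)=T^{-1}\sum_j\int g_j\,(L_j(a)^{-1}g_j)'$ is defined and holomorphic on the set of such coefficients.

Let $a$ be real and admissible, and let $\zeta\to0$ nontangentially in the upper half-plane. Then $\|L_j(a+\zeta)^{-1}\|\le C\lm_j^d$ for $j\in\cF$, uniformly in $\zeta$. Indeed, this follows from a Neumann series if $\lm_j^{d+2}|\zeta|$ is small, and from the last display otherwise. By dominated convergence, $D(a+\zeta)\to D(a)$.

For small real $b$, the holomorphic function $\zeta\mapsto D(\zeta+b)$ therefore has nontangential limit zero on $G(b)$, a set of positive measure. By the Luzin--Privalov uniqueness theorem \cite[Ch.\,III]{Ko}, it vanishes identically. Now let $a$ be any admissible coefficient and $\operatorname{Im}\zeta>0$. The function $\tau\mapsto D(\zeta+\tau a)$ is analytic on $\R$ and vanishes near $0$. So $D(\zeta+a)=0$, and letting $\zeta\to0$ gives $D(a)=0$.
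\end{proof}

\section{The solution}\label{sec:sol}

\begin{lemma}\label{lem:limit}
\emph{(Existence of a solution).}
Let $a_0$ be a subsolution and $\e>0$. There is a solution $u\in X$ satisfying \eqref{balance}, where $D=\lim D(a_n)$ for a sequence of admissible $a_n$ and $|D-D(a_0)|\le\e$. If $g$ and $a_0$ are even, then $u$ is even and $D=0$.
\end{lemma}

\begin{proof}
Define $a_{n+1}$ from $a_n$ by Lemma \ref{lem:step}, with tolerance $2^{-n-1}\e$. Choose $N$ at each step so that the waves $w_n$ involve disjoint sets of modes.

Since $\sigma_n<1/500$, \eqref{step1} gives $1/\sigma_{n+1}\le1/\sigma_n+500$. Thus $\sigma_n\ge(C+500n)^{-1}$ on $\T$. As $e_{n+1}<(1-6\sigma_n)e_n$ and the harmonic series diverges, $e_n\to0$ uniformly. So does $S_n=\sigma_ne_n^2$.

For $m>n$, \eqref{step1} gives $|a_m-a_n|\le5e_n$. Hence $a_n$ converges uniformly to a function $a$. By orthogonality and \eqref{step2}, summed pointwise in $t$,
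\[
\|w_n+\dots+w_m\|_X^2\le C\max e_n\to0 .
\]
So $u[a_n]$ converges in $X$ to some $u$, which solves \eqref{lin}. The quantities $q,K,D,h$ pass to the limit. From $e_n\to0$ we get $a=1+\|\nabla u\|^2$, and from $S_n\to0$ we get $H=h$. This is \eqref{balance}.

In the even case each $u[a_n]$ is even, by uniqueness. Then $(g,u_t)$ is odd and $D=0$.
\end{proof}

\section{A resonant tension}\label{sec:res}

We turn to Lemma \ref{lem:wave}. In this section and the next, $\lm$ is large. Constants may depend on $g,a,\beta,\rho$, but not on $\lm$, $j$ or $l$. Let $\lm'=\lm+O(1)$ be such that
\[
\vt(t):=\lm'\int_0^t\nu(\beta,\rho)\sqrt a\,dt'
\]
satisfies $\vt(T)\in2\pi\Z$. Define the periodic functions
\[
v_0:=\sqrt{a\rho}\,U(\vt;\beta,\rho),\qquad a^0:=a\,\big(1+B(\vt;\beta,\rho)\big).
\]

\begin{lemma}\label{lem:res}
\emph{(Exact resonance).}
Let $j_*\in\cF$ and $\lm=\lm_{j_*}$. There are $a_*,v\in C^\infty(\T)$ with $v''+\lm^2a_*v=0$ such that:
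\begin{itemize}
\item[(a)] the functions $a_*-a^0$, $v-v_0$, $\lm^{-1}(v-v_0)'$ and $\int_0^t(a_*-a)\,dt'$ are $O(\lm^{-1})$ on $[0,T]$;
\item[(b)] $\|a_*^{(i)}\|_\infty\le C\lm^i$ for $i\le3$, and $\|v^{(i)}\|_\infty\le C\lm^i$ for $i\le5$;
\item[(c)] $\lm^2$ is a simple eigenvalue for $a_*$, at distance at least $c\lm^{-2}$ from all the others;
\item[(d)] $\int g_{j_*}v\ne0$.
\end{itemize}
If $g,a,\beta,\rho$ are even, so are $a_*$ and $v$.
\end{lemma}

\begin{proof}
Write $f=\cO(\lm^m)$ if $\|f^{(i)}\|_\infty\le C_i\lm^{m+i}$ for every $i\ge0$. Then $v_0$ and $a^0$ are $\cO(1)$, and \eqref{prof} gives
\[
v_0''+\lm^2a^0v_0=\cO(\lm).
\]
The zeros $t_i$ of $v_0$ are spaced at distances comparable to $\lm^{-1}$, and $|v_0(t)|\ge c\lm\min_i|t-t_i|$. Also $v_0''(t_i)=O(\lm)$.

\emph{The coefficient.} Take an even cut-off $\chi$, with $0\le\chi\le1$ and $\chi=1$ near $0$. Its support is chosen so small that the periodic extensions of $\chi(\lm t)$ and of the $\chi(\lm(t-t_i))$ have disjoint supports. For $\epsilon\in\{0,\lm^{-1}\}$ put
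\[
v:=\big(1+\epsilon\chi(\lm t)\big)\Big(v_0-\tfrac12\sum_iv_0''(t_i)(t-t_i)^2\chi(\lm(t-t_i))\Big).
\]
Then $v-v_0=\cO(\lm^{-1})$, the zeros of $v$ are the $t_i$, and $v''(t_i)=0$. Moreover
\begin{equation}\label{lower}
|v(t)|\ge c\lm\min_i|t-t_i|,\qquad|v|+\lm^{-1}|v'|\ge c .
\end{equation}
The residual $v''+\lm^2a^0v$ is $\cO(\lm)$ and vanishes at each $t_i$. Its quotient by $v$ is therefore smooth and $\cO(\lm)$: near $t_i$, divide both functions by $t-t_i$ and use \eqref{lower}. Hence
\[
a_*:=-\frac{v''}{\lm^2v}=a^0+\cO(\lm^{-1}).
\]
Since $B$ has zero mean in $\vt$, an integration by parts gives $\int_0^t(a^0-a)\,dt'=O(\lm^{-1})$. This proves (a) and (b).

\emph{A second solution.} Let $w$ solve $w''+\lm^2a_*w=0$ with $vw'-v'w=1$. The vectors $V=(v,v'/\lm)$ and $W=(w,w'/\lm)$ both solve a system $Z'=\lm MZ$ with $M=O(1)$. Write
\[
W=fV+\lm^{-1}N,\qquad N=V^\perp/|V|^2 .
\]
Then $f'V=MN-\lm^{-1}N'$, which is $O(1)$ by \eqref{lower}. Normalising $w$ by $f(0)=0$, we get $|w|\le C$ on $[0,T]$.

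We have $w(t+T)=w(t)+mv(t)$ for a constant $m$ that does not depend on this normalisation. The two choices of $\epsilon$ give the same coefficient outside the support of $\chi(\lm t)$, and on that support $(w/v)'=v^{-2}$. So the two values of $m$ differ by the change in the integral of $v^{-2}$ over that support, which has modulus at least $c\lm^{-2}$. We fix $\epsilon$ so that $|m|\ge c\lm^{-2}$. In particular $\lm^2$ is a simple eigenvalue.

\emph{The gap.} If $\int Fv=0$, the function
\[
y(t)=w(t)\int_0^tvF-v(t)\int_0^twF+\frac{w(t)}m\int_0^TwF
\]
is a periodic solution of $y''+\lm^2a_*y=F$, and $\|y\|_{L^2}\le C\lm^2\|F\|_{L^2}$. Take $F=a_*\phi$, where $\phi$ is an eigenfunction with eigenvalue $\mu\ne\lm^2$. Multiplying by $\phi$ gives $\int a_*\phi^2=(\lm^2-\mu)\int a_*\phi y$, and (c) follows.

\emph{Property (d).} Suppose it fails. Since $g_{j_*}\ne0$, there is a smooth $\psi$, vanishing near the $t_i$, with $\int g_{j_*}\psi\ne0$. Add a small multiple of $\psi$ to $v$ and redefine $a_*=-v''/(\lm^2v)$. If the multiple is small enough, (a)--(c) persist with slightly worse constants.

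In the even case $\vt$ is odd and $\psi$ can be taken even, so $v$ and $a_*$ are even.
\end{proof}

\section{Inversion of the linear operator}\label{sec:inv}

We let $\lm=\lm_{j_*}$, $j_*\in\cF$, run over the values for which no $\lm_j^2$ with $j\in\cF$ lies in $(\lm^2,\lm^2+\lm^{-d-2})$. These values are unbounded. Otherwise, for large $L$, the interval $[L,2L]$ would contain at least $cL^{d+4}$ of the $\lm_j$, against \eqref{Weyl}. Define the cluster
\[
\cC:=\{j\in\cF:\ 0\le\ell_j<\lm^{-d-2}\},\qquad\ell_j:=\lm^2-\lm_j^2 .
\]
By the choice of $\lm$,
\begin{equation}\label{sep}
\frac{|\lm^2-\lm_j^2|}{\lm^2+\lm_j^2}\ge\tfrac13\lm^{-d-4}\qquad\forall j\in\cF\setminus\cC .
\end{equation}

\subsection{A two-parameter family}

If $\phi''+\mu\hat a\phi=0$, then $\frac12(\phi^2)'''+\mu\big(2\hat a(\phi^2)'+\hat a'\phi^2\big)=0$. For periodic $\phi$ and any $p\in C^\infty(\T)$, integration by parts gives
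\begin{equation}\label{Len}
\int\Big(\tfrac12p'''+\mu(2\hat ap'+\hat a'p)\Big)\phi^2=0 .
\end{equation}
By \eqref{FH}, the bracket is a direction in which the eigenvalue $\mu$ is stationary. With $a_*,v$ from Lemma \ref{lem:res}, we choose
\[
p:=\lm^{-4}(v^2)',\qquad b_1:=\tfrac12p''',\qquad b_2:=\lm^2(2a_*p'+a_*'p).
\]
By (b), $\|b_i\|_\infty\le C$ and $\|b_i'\|_\infty\le C\lm$. By \eqref{Len},
\begin{equation}\label{m0}
m_0:=\int b_1v^2=-\int b_2v^2=\tfrac12\lm^{-4}\int\big((v^2)''\big)^2\ge c .
\end{equation}
For the lower bound, note that $(v^2)''=2v'^2-2\lm^2a_*v^2$. By (a), this is at least $c\lm^2$ when $\vt$ is near $\frac\pi2+\pi\Z$, which happens on a set of measure at least $c$. Similarly $n_0:=\int a_*v^2$ lies between $c$ and $C$.

Let $R:=\lm^{-d-9}$ and
\[
a_\eta:=a_*+\eta_1b_1+\eta_2b_2,\qquad\eta\in Q:=[-R,R]^2 .
\]
By \eqref{minmax}, $\mu_l(a_\eta)=\mu_l(a_*)(1+O(R))$ for all $l$. So the eigenvalue $\lm^2$ continues to a simple eigenvalue $\mu_*(\eta)$, still at distance $c\lm^{-2}$ from the others. Let $v_\eta$ be the eigenfunction continuing $v$, with $\int a_\eta v_\eta^2=n_0$. It is real-analytic in $\eta$. Its derivatives satisfy
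\[
(\partial_t^2+\mu_*a_\eta)\,\partial_{\eta_i}v_\eta=-(a_\eta\,\partial_{\eta_i}\mu_*+\mu_*b_i)v_\eta ,
\]
and the right-hand side is $O(\lm^2)$ in $L^2$. The gap and the normalisation give
\begin{equation}\label{veta}
\|\partial_\eta v_\eta\|_{L^2}\le C\lm^4,\qquad\|\partial_\eta v_\eta\|_{H^2}\le C\lm^6 .
\end{equation}

\subsection{The amplitude of the cluster}

We shall rescale $a_\eta$ so that $\mu_*$ becomes $\lm^2+\xi$, with $\xi>0$ chosen to give the cluster the right amplitude. For $y\in\R^{\cC}$ and $\xi>0$ put
\[
P(y,\xi):=\Big(\sum_{j\in\cC}\frac{y_j^2}{(\xi+\ell_j)^2}\Big)^{1/2}.
\]
The root of $P(y,\xi)=1$ need not be Lipschitz in $y$, so we use an approximate root.

\begin{lemma}\label{lem:Xi}
\emph{(Distance from resonance).}
There is a $\lm$-Lipschitz function $\Xi$ on $\R^\cC$, with $0\le\Xi(y)\le|y|$, such that whenever $y_{j_*}\ne0$
\[
\Xi(y)>0\qquad\text{and}\qquad1\le P(y,\Xi(y))\le1+\lm^{-1}.
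\]
\end{lemma}

\begin{proof}
Define
\[
\Xi(y):=\inf\{\xi'+\lm|y-y'|:\ \xi'>0,\ P(y',\xi')\le1\}.
\]
This function is $\lm$-Lipschitz, and $P(y,\xi)\le|y|/\xi$ gives $\Xi(y)\le|y|$. If $\xi>\Xi(y)$, there are $\xi'<\xi$ and $y'$ with $|y-y'|<\xi/\lm$ and $P(y',\xi')\le1$. Therefore
\[
P(y,\xi)\le P(y',\xi')+|y-y'|/\xi\le1+\lm^{-1}.
\]
If $y_{j_*}\ne0$, then $P(y,\xi)\to\infty$ as $\xi\to0$, because $\ell_{j_*}=0$. So $\Xi(y)>0$, and the upper bound follows by continuity. If $P(y,\Xi(y))<1$, then $P(y,\xi')\le1$ for some $\xi'<\Xi(y)$, which contradicts the definition.
\end{proof}

Now set
\[
y_j(\eta):=\frac\lm{n_0}\int g_jv_\eta\quad(j\in\cC),\qquad
\xi(\eta):=\Xi(y(\eta)),\qquad
\tilde a_\eta:=\frac{\mu_*(\eta)}{\lm^2+\xi(\eta)}\,a_\eta .
\]
Since $\sum_{j\in\cC}\|g_j\|_{L^2}^2\le C\lm^{-2s}$, \eqref{veta} gives
\begin{equation}\label{xi}
0\le\xi\le C\lm^{1-s},\qquad\operatorname{Lip}\xi\le C\lm^{6-s},\qquad
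\|\tilde a_\eta-a_*\|_\infty\le CR .
\end{equation}
By (d) and analyticity, $y_{j_*}(\eta)\ne0$ for almost every $\eta\in Q$. The eigenvalues for $\tilde a_\eta$ are
\begin{equation}\label{mutilde}
\tilde\mu_l(\eta)=(\lm^2+\xi(\eta))\,\frac{\mu_l(a_\eta)}{\mu_*(\eta)} .
\end{equation}

\subsection{The small divisors}

\begin{lemma}\label{lem:measure}
\emph{(Non-resonance outside the cluster).}
Let $\gamma:=\lm^{-2d-14}$. For all $\eta\in Q$ outside a set of measure $o(|Q|)$,
\begin{equation}\label{nonres}
\delta_j(\tilde a_\eta)\ge\gamma\lm_j^{-d}\qquad\forall j\in\cF\setminus\cC .
\end{equation}
\end{lemma}

\begin{proof}
Fix $j\in\cF\setminus\cC$ and $l$, and suppose that
\[
Q_{jl}:=\{\eta\in Q:|\tilde\mu_l(\eta)-\lm_j^2|<\gamma\lm_j^{-d}\}
\]
is nonempty. Then $1\le l\le C\lm_j$, and $\mu_l(a_\eta)=\lm_j^2(1+O(R))$ on the whole of $Q$. Put $k=\lm_j^2/\lm^2$. We differentiate \eqref{mutilde} in the direction $\zeta=(1,k)/(1+k)$.

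Let $\phi$ be any eigenfunction of $\mu_l(a_\eta)$. Since
\[
2a_\eta p'+a_\eta'p=\lm^{-2}(b_2+O(R)),
\]
identity \eqref{Len} gives $\big|\int(b_1+kb_2)\phi^2\big|\le CkR\int\phi^2$. By \eqref{FH},
\[
\partial_\zeta\log\mu_l(a_\eta)=O(R).
\]
On the other hand, \eqref{FH}, \eqref{m0} and \eqref{veta} give
\[
\partial_\zeta\log\mu_*=-\frac{m_0}{n_0}\,\frac{1-k}{1+k}+O(\lm^4R),
\]
and \eqref{xi} gives $\partial_\zeta\log(\lm^2+\xi)=O(\lm^{4-s})$. These formulas hold almost everywhere on each segment of $Q$ parallel to $\zeta$, with constants independent of $j$ and $l$.

All the error terms are $O(\lm^{-d-5})$. By \eqref{sep}, the Lipschitz function $\log\tilde\mu_l$ is therefore monotone on each such segment, with derivative at least $c\lm^{-d-4}$ in modulus. On $Q_{jl}$ its values lie in an interval of length $C\gamma\lm_j^{-d-2}$. By Fubini's theorem,
\[
|Q_{jl}|\le CR\,\lm^{d+4}\gamma\,\lm_j^{-d-2}.
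\]
Sum over $l\le C\lm_j$, and then over $j$ using \eqref{Weyl}. The total is at most $CR\lm^{d+4}\gamma=CR^2/\lm$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:wave}]
Choose $\eta\in Q$ satisfying \eqref{nonres} and $y_{j_*}(\eta)\ne0$, and let $\tilde a=\tilde a_\eta$. For $j\in\cC$, the eigenvalue $\lm^2+\xi$ is at distance $\xi+\ell_j>0$ from $\lm_j^2$, and all the other eigenvalues are at distance at least $c\lm^{-2}$. As $\cC$ is finite, $\tilde a$ is admissible. Formulas \eqref{wave1} follow from (a) and \eqref{xi}. In the even case $b_1$ and $b_2$ are even, and so is $\tilde a$. It remains to prove \eqref{wave2}. Let $u_j$ and $\tilde u_j$ be the components of $u[a]$ and $u[\tilde a]$.

\emph{Modes outside the cluster.} By (a) and \eqref{xi}, $\int_0^t(\tilde a-a)\,dt'=O(\lm^{-1})$ on $[0,T]$. Integrating by parts,
\[
\Big|\int(\tilde a-a)\phi^2\Big|\le C\lm^{-1}\|\phi\|_{L^2}\|\phi\|_{H^1}.
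\]
On the span of the first $l+1$ eigenfunctions, for either $a$ or $\tilde a$, we have $\|\phi\|_{H^1}\le Cl\|\phi\|_{L^2}$ when $l\ge1$. The min-max principle then gives
\[
|\mu_l(\tilde a)-\mu_l(a)|\le Cl^3/\lm\qquad\text{for }l\le c\lm .
\]
If $\lm_j\le\lm^{1/(d+4)}$ and $l\le C\lm_j$, the right-hand side is $o(1)\lm_j^{-d}$. Since $a$ is admissible, it follows that $\delta_j(\tilde a)\ge c\lm_j^{-d}$ for these $j\in\cF$. If instead $\lm_j>\lm^{1/(d+4)}$ and $j\in\cF\setminus\cC$, then \eqref{nonres} gives
\[
\delta_j(\tilde a)\ge\lm_j^{-(2d+14)(d+4)-d}.
\]
Now $(2d+14)(d+4)+d+2\le s-1$. So in both cases \eqref{res} yields
\begin{equation}\label{dom}
\|\tilde u_j\|_{H^2}\le C\lm_j^{s-1}\|g_j\|_{L^2}\qquad\forall j\in\cF\setminus\cC,
\end{equation}
with $C$ independent of $\lm$.

Fix $j\in\cF$ and let $\lm\to\infty$. The functions $\tilde u_j$ are precompact in $C^1$, and $\tilde a\to a$ weakly. Every limit point solves $u''+\lm_j^2au=g_j$, so $\tilde u_j\to u_j$ in $C^1$. By \eqref{dom} and dominated convergence,
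\[
\sum_{j\in\cF\setminus\cC}\tilde u_j\ph_j\to u[a]\quad\text{in }X .
\]

\emph{The cluster.} For $j\in\cC$ we expand in eigenfunctions and isolate the component along $v_\eta$:
\[
\tilde u_j=\frac{n_0}{\int\tilde av_\eta^2}\,\frac{z_j}\lm\,v_\eta+r_j,\qquad
z_j:=-\frac{y_j(\eta)}{\xi+\ell_j},\qquad
\|r_j\|_{H^2}\le C\lm^4\|g_j\|_{L^2}.
\]
The sum of the $r_j\ph_j$ is $O(\lm^{5-s})$ in $X$. The first factor tends to $1$. Lemma \ref{lem:Xi} gives $|z|=P(y,\xi)\to1$, and \eqref{veta} gives $\|v_\eta-v\|_{C^1}\le C\lm^6R\to0$. Hence, with $\Phi:=|z|^{-1}\sum_{j\in\cC}z_j\ph_j$,
\[
\sum_{j\in\cC}\tilde u_j\ph_j=\lm^{-1}v\,\Phi+o(1)\quad\text{in }X .
\]
This proves \eqref{wave2}.
\end{proof}

\section{Proof of the theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:dir}]
(i) Let $E$ satisfy \eqref{level}. If $g$ is even, apply Lemma \ref{lem:limit} to a constant subsolution, given by Lemma \ref{lem:first} with $b=0$. The solution is even and $D=0$.

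For general $g$ we use Lemma \ref{lem:sign}. If there is a subsolution $a_0$ with $0<D(a_0)<D_0/2$, apply Lemma \ref{lem:limit} with $\e=D(a_0)/2$. This gives $0<D<D_0$. Otherwise $D$ vanishes on all admissible coefficients, and any subsolution from Lemma \ref{lem:first} leads to $D=0$.

In all cases $D\ge0$, so the energy inequality holds. Since $H(0)=E$, different values of $E$ give different solutions.

(ii) We use the following theorem \cite{Lo}, proved for $C^2$ potentials in \cite{BB}. Let $V\in C^1(\R^N)$ satisfy $0<\theta V(z)\le z\cdot\nabla V(z)$ for large $|z|$, with some $\theta>2$. Then, for every $f\in L^2(\T;\R^N)$, the system $z''+\nabla V(z)=f$ has infinitely many $T$-periodic solutions.

Take $N\ge1$ with $\cF\subset\{1,\dots,N\}$. On the span of $\ph_1,\dots,\ph_N$, equation \eqref{K} is such a system, with $V=\frac12q+\frac14q^2$, $q=\sum\lm_j^2z_j^2$ and $\theta=3$. Its solutions are $H^2$ in time, so they satisfy the energy identity.
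\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:per}]
As in \cite{Ba}, the spatial mean decouples. The function $u_0$ solves $u_0''=g_0$, while $\bar u$ solves \eqref{K} with force $\bar g$. The first equation has a periodic solution exactly when $\int g_0\,dt=0$. That solution can be taken with zero mean, and it satisfies its own energy identity. The nonzero eigenvalues of the torus satisfy \eqref{Weyl}, so the proof of Theorem \ref{thm:dir} applies to $\bar u$. The energies of $u_0$ and $\bar u$ add up, and so does the work of the force.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:profile}]
For $(y,J)$ near the segment $\{(1-\beta,\beta):0\le\beta\le1\}$, let $\alpha(y,J)$ be the solution near $1$ of
\begin{equation}\label{alpha}
\alpha-J\alpha^{-1/2}=y .
\end{equation}
It is smooth by the implicit function theorem. For $(\rho,J)$ near $(0,\beta)$ consider
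\[
Z''+\alpha(1-\beta+\rho Z^2,J)\,Z=0,\qquad Z(0)=1,\quad Z'(0)=0 .
\]
At $(\rho,J)=(0,\beta)$ the solution is the cosine. So the first positive zero $t_*$ of $Z$ is simple, close to $\pi/2$, and smooth in the parameters. The equation is reversible and odd in $Z$. Hence $Z$ is even, odd about $t_*$, and $4t_*$-periodic. Put
\[
\nu=\frac{\pi}{2t_*},\qquad U(\vt)=Z(\vt/\nu),\qquad B=\alpha(1-\beta+\rho U^2,J)-1 .
\]
Then $\nu^2U_{\vt\vt}+(1+B)U=0$, and $U$ has the required zeros.

At $(\rho,J)=(0,\beta)$ the mean of $B$ vanishes, and its derivative in $J$ is $(1+\beta/2)^{-1}\ne0$. So there is a smooth function $J(\beta,\rho)=\beta+O(\rho)$, defined for $\rho\le\rho_0$, for which the mean of $B$ is zero. We fix this choice. Expanding \eqref{alpha},
\[
(1+\beta/2)B=\rho\cos^2\vt+J-\beta+O(\rho^2).
\]
Since $B$ has zero mean,
\[
B=\frac{\rho\cos2\vt}{2+\beta}+O(\rho^2),\qquad
\rho U^2-B=\frac\rho2\Big(1+\frac{\beta\cos2\vt}{2+\beta}\Big)+O(\rho^2).
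\]
This gives \eqref{prof} if $\rho_0$ is small.

Next we show that $\Sigma$ does not depend on $\vt$. Write $\alpha=1+B$. By the equation for $U$,
\[
\Sigma_\vt=-2\alpha(\rho U^2)_\vt+\alpha_\vt\big(3\alpha-1+\beta-\rho U^2\big).
\]
By \eqref{alpha}, $\rho U^2=\alpha-J\alpha^{-1/2}-1+\beta$. So the two terms are $\mp(2\alpha+J\alpha^{-1/2})\alpha_\vt$, and they cancel. Thus $\Sigma$ equals its mean. The means of $\nu^2U_\vt^2-\alpha U^2$ and of $B$ vanish, so $\Sigma$ is the mean of $\frac32B^2$:
\[
\Sigma=\frac{3\rho^2}{4(2+\beta)^2}+O(\rho^3).
\]
The coefficient of $\rho^2$ lies in $[\frac1{12},\frac3{16}]$, and \eqref{Sigma} follows for small $\rho_0$.
\end{proof}

\end{document}
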